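\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\FS}{\mathcal F}
\newcommand{\ee}{\mathfrak e}
\newcommand{\hh}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropy of noncommutative toral automorphisms]{The Connes--St\o rmer Entropy of Noncommutative Toral Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an automorphism of a noncommutative $d$-torus $A_\theta$ induced by a matrix $S\in GL(d,\Z)$. Its Connes--St\o rmer entropy is known to be at most the classical entropy of $S$, and it can vanish even when $S$ is hyperbolic. We compute this entropy for all $d$, $S$ and $\theta$. For the quantized Arnold cat map with expanding eigenvalue $\lambda$ and rotation parameter $\vartheta$, it equals $\log|\lambda|$ if $\vartheta$ is rational, $\frac12\log|\lambda|$ if $\vartheta$ is an irrational element of $\Q(\lambda)$, and zero otherwise.
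\end{abstract}

\maketitle

\section{Introduction}\label{intro:sec}

One of the basic computations of ergodic theory says that the automorphism of the $d$-torus given by $S\in GL(d,\Z)$ has entropy
\[
h(S)=\sum_{|\lambda_i|>1}\log|\lambda_i|,
\]
where the $\lambda_i$ are the eigenvalues of $S$. Integer matrices also act on noncommutative tori. Write $e(t)=e^{2\pi it}$. For a real skew-symmetric $d\times d$ matrix $\theta$, let $A_\theta$ be the universal $C^*$-algebra generated by unitaries $u_p$, $p\in\Z^d$, with $u_pu_q=e(p\cdot\theta q/2)u_{p+q}$. Thus
\[
u_pu_q=\omega(p,q)u_qu_p,\qquad \omega(p,q)=e(p\cdot\theta q).
\]
The canonical tracial state $\tau$ vanishes on $u_p$ for $p\ne0$. We call an automorphism $\alpha$ of $A_\theta$ \emph{toral}, with matrix $S$, if $\alpha(u_p)\in\T u_{Sp}$ for all $p$. Then $S$ preserves $\omega$ and $\alpha$ preserves $\tau$. For an invariant state $\varphi$ we denote by $h_\varphi(\alpha)$ the entropy of Connes, Narnhofer and Thirring \cite{CNT}. In particular $h_\tau(\alpha)$ is the Connes--St\o rmer entropy \cite{CS} of $\alpha$ on the tracial weak closure of $A_\theta$.

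The problem of computing $h_\tau(\alpha)$ goes back to Benatti, Narnhofer and Sewell \cite{BNS}. They studied the \emph{quantized cat maps}, for which $d=2$, $p\cdot\theta q=\vartheta\det(p,q)$, and $S\in SL(2,\Z)$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Voiculescu \cite{V} proved that $h_\tau(\alpha)\le h(S)$ in general. For rational $\vartheta$ equality follows by restricting to the centre. Narnhofer and Thirring \cite{NT} showed that the entropy of a quantized cat map is zero for almost every $\vartheta$. On the other hand, Neshveyev \cite{Nes}, completing an argument of Narnhofer \cite{Nar}, showed that for $\vartheta\in2\Z+2\Z\lambda^2$ the map is an entropic K-system, so that its entropy is positive. As far as we know, the value has not been found for any irrational $\vartheta$ where it is positive. In higher dimensions Golodets and Neshveyev \cite{GN} obtained estimates for certain examples and left the actual value open. Kerr and Li \cite{KL} proved the lower bound $h(S)/2$ for the Voiculescu--Brown entropy, but that is a larger invariant.

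Here we determine $h_\tau(\alpha)$ for every toral automorphism. The answer is expressed in terms of the subgroups on which a power of $\alpha$ is asymptotically abelian, up to a bounded correction.

\begin{definition}\label{adm:def}
Let $m\ge1$, let $L$ be a subgroup of $\Z^d$ with $S^mL=L$, and let $B$ be an $S^m$-invariant real skew-symmetric bilinear form on the real span of $L$. Put $\omega_0(p,q)=\omega(p,q)e(-B(p,q))$ for $p,q\in L$. The triple $(m,L,B)$ is \emph{admissible} if for all $p,q\in L$
\[
\sup_{k\in\Z}|B(S^{mk}p,q)|<\infty
\quad\text{and}\quad
\lim_{|k|\to\infty}\omega_0(S^{mk}p,q)=1.
\]
In this case we let $Z=\{p\in L:\omega_0(p,q)=1\text{ for all }q\in L\}$ and
\[
\ee(m,L,B)=\frac{h(S^m|_L)+h(S^m|_Z)}{2m}.
\]
\end{definition}

The triple $(1,0,0)$ is always admissible, and $\ee$ takes only finitely many values for a given $S$. If $S$ is hyperbolic then $B$ must be $0$, and admissibility says that $\alpha^m$ is asymptotically abelian on the algebra generated by $\{u_p:p\in L\}$. Our main result is:

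\begin{theorem}\label{main:thm}
For every toral automorphism $\alpha$ of $A_\theta$,
\[
h_\tau(\alpha)=\max\{\ee(m,L,B):(m,L,B)\text{ is admissible}\},
\]
and $h_\varphi(\alpha)\le h_\tau(\alpha)$ for every invariant state $\varphi$. If $\alpha$ is asymptotically abelian, then $h_\tau(\alpha)=\frac12(h(S)+h(S|_Z))$, where $Z=\{p:u_p\text{ is central}\}$.
\end{theorem}

\begin{theorem}\label{cat:thm}
The quantized cat map has entropy
\[
h_\tau(\alpha)=
\begin{cases}
\log|\lambda|,&\vartheta\in\Q,\\
\frac12\log|\lambda|,&\vartheta\in\Q(\lambda)\setminus\Q,\\
0,&\vartheta\notin\Q(\lambda).
\end{cases}
\]
\end{theorem}

The first case is known, as noted above. The third may be known to specialists, although we know of no published proof that covers every such $\vartheta$.

Our method comes from Li's work on the metric structure of $\theta$-deformations \cite{Li}. There a deformed algebra is realized inside a tensor product with a noncommutative torus. An estimate is reduced, by Fej\'er-type averaging over the torus action, to finitely many isotypic components, and on these the deformation is removed. We apply this scheme to the components that $\alpha$ visits in time $n$. The deformation cannot be removed on them, but for an admissible triple it can be replaced by a rational one. The irreducible representations of a twisted finite abelian group have dimension equal to the square root of the index of the radical, and this produces the factor $\frac12$, as it does for binary shifts \cite{GS}. A separate rigidity argument shows that the admissible triples account for all of the entropy.

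The plan is the following. Section~\ref{prelim:sec} collects facts about noncommutative tori, lattice points and recurrent sequences. Section~\ref{ST:sec} recalls the description of entropy by stationary couplings. In Section~\ref{rigid:sec} we show that every extreme coupling gives rise to an admissible triple. Section~\ref{est:sec} contains the upper and lower entropy estimates, and the two theorems are deduced in Section~\ref{proof:sec}.

Unless stated otherwise, $\alpha$ is a toral automorphism of $A_\theta$ with matrix $S$. We write u.c.p.\ for unital completely positive. Constants denoted by $C$ or implied by $O(\cdot)$ may depend on $\alpha$, on a fixed admissible triple or invariant subgroup, and on a fixed exponent $\kappa$. They never depend on $n$ or on a state.

\section{Preliminaries}\label{prelim:sec}

This section fixes notation and records some elementary lemmas.

\subsection{Noncommutative tori}

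The torus $\T^d$ acts on $A_\theta$ by $\sigma_x(u_p)=\langle p,x\rangle u_p$. For a subgroup $L\subseteq\Z^d$, the $u_p$ with $p\in L$ generate a noncommutative torus $A_L$. Averaging $\sigma$ over the annihilator of $L$ gives a conditional expectation $E_L$ onto $A_L$.

For a finite nonempty $F\subseteq\Z^d$ let $M_F$ be the matrix algebra with matrix units $e_{pq}$, $p,q\in F$. Following \cite{V}, we use the u.c.p.\ maps $\Theta_F:A_\theta\to M_F$ and $\Xi_F:M_F\to A_\theta$ given by
\[
\Theta_F(a)=(\tau(u_p^*au_q))_{p,q\in F},\qquad \Xi_F(e_{pq})=|F|^{-1}u_pu_q^*.
\]
The state $\tau\circ\Xi_F$ is the normalized trace, and $\Xi_F\Theta_F$ is a Fej\'er mean:
\begin{equation}\label{fejer:eq}
\Xi_F\Theta_F(u_p)=\frac{|F\cap(F-p)|}{|F|}\,u_p.
\end{equation}

\begin{lemma}\label{deform:lemma}
Let $(1,\Z^d,B)$ be admissible, and denote by $u_p^0$ the generators of $A^0=A_{\theta-B}$. There are an $S$-invariant Euclidean seminorm $|\cdot|_B$ on $\R^d$, a toral automorphism $\alpha_0$ of $A^0$ with matrix $S$, and u.c.p.\ maps $\Gamma:A_\theta\to A^0$ and $\Gamma':A^0\to A_\theta$ such that $\Gamma\alpha=\alpha_0\Gamma$ and
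\[
\Gamma(u_p)=g(p)u_p^0,\qquad \Gamma'(u_p^0)=g(p)u_p,\qquad g(p)=\exp(-\pi|p|_B^2/2).
\]
\end{lemma}

\begin{proof}
The powers $S^k$, $k\in\Z$, are bounded on $\R^d/\ker B$, so they preserve an inner product there. Pull it back to $\R^d$ and scale it so that $|B(p,q)|\le|p|_B|q|_B$. Then the kernel $(p,q)_B-iB(p,q)$ is positive semidefinite. By Schur's product theorem so is
\[
g(p)g(q)\exp\bigl(\pi(p,q)_B-\pi iB(p,q)\bigr)=e(-B(p,q)/2)\,g(q-p).
\]
Hence $w_p\mapsto g(p)$ is a state on the noncommutative torus $A_B$, whose generators we denote by $w_p$. Compose the homomorphism $A_\theta\to A^0\otimes A_B$, $u_p\mapsto u_p^0\otimes w_p$, with the slice map of this state to obtain $\Gamma$. Using $-B$ gives $\Gamma'$. Finally, if $\alpha(u_p)=c(p)u_{Sp}$, put $\alpha_0(u_p^0)=c(p)u_{Sp}^0$. This respects the relations because $B$ is $S$-invariant.
\end{proof}

\subsection{Boxes}

Write $\R^d=V^+\oplus V^-$ for the $S$-invariant decomposition corresponding to the eigenvalues of modulus $>1$ and $\le1$, and write $p=p^++p^-$ accordingly. For $n\ge1$ and $t\ge1$ put
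\[
K_n(t)=\{p\in\Z^d:|S^{-n}p^+|\le t,\ |p^-|\le t\}.
\]
These sets are symmetric, $K_n(s)+K_n(t)\subseteq K_n(s+t)$, and $K_n(t)\subseteq K_N(Ct)$ for $N\ge n$. If $SL=L$, then $L\cap K_n(t)$ is the corresponding box for $S|_L$.

\begin{lemma}\label{box:lemma}
Let $L$ be a subgroup with $SL=L$, and let $\kappa\ge1$.
\begin{enumerate}
\item $C^{-1}e^{nh(S|_L)}\le|L\cap K_n(t)|\le Ct^de^{nh(S|_L)}$.
\item Each $p\in L\cap K_n(t)$ has the form $\sum_{k=0}^nS^ka_k$ with $a_k\in L$ and $|a_k|\le Ct$. Conversely, if $a\in\Z^d$, $|a|\le t$ and $0\le k\le n$, then $S^ka\in K_n(Cn^dt)$.
\item For any subgroup $\Lambda$ and any $t\le n^\kappa$ there is $s\in[t,n^2t]$ such that $I=\Lambda\cap K_n(s)$ satisfies
\[
|I\cap(I-p)|\ge(1-C/n)|I|\qquad\text{for all }p\in\Lambda\cap K_n(t).
\]
Here $C$ does not depend on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the span of $L$, the convex body defining the box has volume proportional to $t^{\operatorname{rank}L}e^{nh(S|_L)}$. The lower bound is van der Corput's form of Minkowski's theorem. For the upper bound, note that a fixed bounded fundamental domain of $L$ lies in the body with parameter $C$ for every $n$, and compare volumes.

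(2) For $1\le k\le n$ let $b_k\in L$ be a point nearest to $S^{-k}p^+$. Put $b_0=p$ and $b_{n+1}=0$, and take $a_k=b_k-Sb_{k+1}$. The converse holds because, for $k\ge0$, $S^{-k}$ is bounded on $V^+$ and $\|S^k|_{V^-}\|\le C(1+k)^d$.

(3) The product of the ratios $|\Lambda\cap K_n((j+1)t)|/|\Lambda\cap K_n(jt)|$ over $1\le j\le n^2$ is at most $e^{Cn}$ by (1). So one of them is $1+O(1/n)$, and we take $s=jt$. Both $I$ and $I-p$ lie in $\Lambda\cap K_n(s+t)$, which gives the claim.
\end{proof}

\subsection{Sequences}\label{seq:sub}

Let $P(t)=\sum_ia_it^i\in\Z[t]$ be monic with $P(0)=\pm1$, and put
\[
Y_P=\Bigl\{y\in\T^\Z:\prod_iy_{k+i}^{a_i}=1\text{ for all }k\Bigr\}.
\]
This is a compact group, invariant under translation. If $P$ is the characteristic polynomial of $S$, it contains $k\mapsto\omega(S^kp,q)$ for all $p,q$. By a \emph{bounded solution} for $P$ we mean a bounded real sequence $(b_k)_{k\in\Z}$ with $\sum_ia_ib_{k+i}=0$ for all $k$. These are the real linear combinations of the real and imaginary parts of $\zeta^k$, where $\zeta$ runs over the roots of $P$ in $\T$. They are almost periodic, and the space they form is stable under $k\mapsto-k$.

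Call $y\in\T^\Z$ \emph{null} if $\frac1n\sum_{k=1}^n|y_k-1|\to0$. An almost periodic null sequence is identically $1$.

\begin{lemma}\label{small:lemma}
There is $\delta>0$, depending on $P$, such that the following hold for $y\in Y_P$.
\begin{enumerate}
\item If $\sup_k|y_k-1|\le\delta$, then $y=e(b)$ for a bounded solution $b$. If $y$ is also null, then $y=1$.
\item If $y_k\to1$ as $|k|\to\infty$, then the convergence is exponentially fast.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_k=e(b_k)$ with $|b_k|\le\frac12$. The number $\sum_ia_ib_{k+i}$ is an integer, so it vanishes wherever the $b_{k+i}$ are small. This gives (1). It also gives (2), since a solution of a linear recurrence that tends to zero does so exponentially.
\end{proof}

Let $\FS$ be the set of sequences $\hat\nu(k)=\int_\T\zeta^k\,d\nu(\zeta)$, where $\nu$ is a complex measure. It is a translation-invariant $*$-algebra under pointwise operations. The \emph{discrete part} $a_{\rm d}$ of $a=\hat\nu$ is the transform of the atomic part of $\nu$. It is almost periodic, and $a\mapsto a_{\rm d}$ is a $*$-homomorphism commuting with translations. The averages of $a$ over intervals of length $n$ tend to $\nu(\{1\})$, uniformly in the position of the interval. By Wiener's lemma, $|a|$ has mean zero if $a_{\rm d}=0$.

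\begin{lemma}\label{return:lemma}
For a finite positive measure $\nu$ on $\T$ there are integers $k_i$ such that the functions $\zeta^{k_i}$ converge weak-$*$ in $L^\infty(\nu)$ to the indicator function of the set of atoms.
\end{lemma}

\begin{proof}
Let $\nu_{\rm c}$ be the continuous part of $\nu$. The $k\ge1$ for which $|\zeta^k-1|<1/i$ at the first $i$ atoms have positive lower density. Those for which $|\hat\nu_{\rm c}(k+l)|>1/i$ for some $|l|\le i$ have density zero. Choose $k_i$ in the first set and outside the second.
\end{proof}

\section{Sauvageot and Thouvenot's formulation of entropy}\label{ST:sec}

We shall work with the definition of entropy in \cite{ST} rather than with the original one, and we review it here. Let $X$ be a finite set, let $x_k$ be the coordinates on $X^\Z$, and let $T$ be the automorphism of $C(X^\Z)$ taking $f(x_k)$ to $f(x_{k+1})$. A \emph{coupling} for $\alpha$ is a $T\otimes\alpha$-invariant state $\psi$ on $C(X^\Z)\otimes A_\theta$. Its marginals are a shift-invariant measure $\mu$ and an $\alpha$-invariant state $\varphi$. A \emph{channel} is a u.c.p.\ map $\gamma$ from a matrix algebra to $A_\theta$.

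We write $H$ for Shannon and von Neumann entropy, and $D$ for relative entropy. Let $J\subseteq\Z$ be finite. For $x\in X^J$ let $\mu(x)$ be the measure of the cylinder $[x]$, and, when $\mu(x)>0$, put $\varphi_x=\mu(x)^{-1}\psi(1_{[x]}\otimes\,\cdot\,)$. Define
\begin{align*}
I(x_J;\gamma)&=H(\varphi\gamma)-\sum_x\mu(x)H(\varphi_x\gamma)=\sum_x\mu(x)D(\varphi_x\gamma\,\|\,\varphi\gamma),\\
H(x_J|\gamma)&=H(x_J)-I(x_J;\gamma).
\end{align*}
The second quantity is a finite-dimensional quantum conditional entropy. It is therefore continuous and concave in $\psi$, it is subadditive in $J$, and it does not decrease when $\gamma$ is precomposed with a u.c.p.\ map. The last three facts are standard consequences of strong subadditivity \cite{OP}. Put
\[
\hh(\psi,\gamma)=h_{\rm KS}(\mu)-H(x_0|\gamma),
\]
where $h_{\rm KS}(\mu)$ is the Kolmogorov--Sinai entropy of the shift.

\begin{theorem}[\cite{ST}; see also {\cite[Section 5.1]{NS}}]\label{ST:thm}
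For every invariant state $\varphi$, the entropy $h_\varphi(\alpha)$ is the supremum of $\hh(\psi,\gamma)$ over all finite sets $X$, all couplings $\psi$ with marginal $\varphi$, and all channels $\gamma$.
\end{theorem}

The cited theorem holds for nuclear $C^*$-algebras and is stated with $D(\varphi_x\|\varphi)$ in place of $\sup_\gamma D(\varphi_x\gamma\|\varphi\gamma)$. The two versions agree, by monotonicity and lower semicontinuity of relative entropy, because $\Xi_F\Theta_F\to\id$ pointwise along large cubes $F$.

We also use the identity $h_\varphi(\alpha^m)=mh_\varphi(\alpha)$ for $m\ge1$ \cite{CNT}. If $SL=L$, then $h_\tau(\alpha)\ge h_\tau(\alpha|_{A_L})$, as one sees by composing couplings with $\id\otimes E_L$.

\section{Extreme couplings and admissible triples}\label{rigid:sec}

Narnhofer, St\o rmer and Thirring \cite{NST} discovered that strong noncommutativity can force every coupling to be a product. Our aim in this section is to find exactly what restriction the commutation relations impose in the toral case. The first step concerns sequences only. The last part of its proof adapts the minimal norm argument that Amemiya and It\^o \cite{AI} gave for the idempotent theorem.

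\begin{proposition}\label{rigid:prop}
Let $P$ be as in Subsection~\ref{seq:sub}, and assume that no quotient of two distinct roots of $P$ is a root of unity. Let $y\in Y_P$, and suppose that $yb\in\FS$ for some $b\in\FS$ with $b_{\rm d}\ne0$. Then there are $r\ge1$ and an almost periodic $y'\in Y_P$ such that $y_k^r/y'_k\to1$ as $|k|\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a denominator bounded below.} Let $d=\deg P$. Since $b_{\rm d}$ is almost periodic and nonzero, there is $j\ge1$ such that $\prod_{0\le i<d}b_{\rm d}(\cdot+ij)\ne0$. Then
\[
c=\prod_{0\le i<d}|b(\cdot+ij)|^2
\]
is a nonnegative element of $\FS$ with positive mean. Hence $\inf_k\sum_{0\le l<l_0}c(k+l)>0$ for some $l_0$. Moreover $c\,y(\cdot+ij)^{\pm1}\in\FS$ for $0\le i<d$.

The map $t\mapsto t^j$ is injective on the roots of $P$ and has nonzero derivative there. By Hermite interpolation $t^j$ generates the algebra $\Q[t]/(P)$. So $1,t^j,\dots,t^{(d-1)j}$ span a subgroup of some finite index $r$ in the ring $\Z[t]/(P)$, in which $t$ is invertible. Writing $rt^{-l}=\sum_in_{il}t^{ij}$ with integers $n_{il}$, we get
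\[
y_k^r=\prod_{0\le i<d}y_{k+l+ij}^{n_{il}}.
\]
It follows that for large $M$ we have $c(\cdot+l)^My^r\in\FS$ for all $0\le l<l_0$. Replace $b$ by $\sum_{0\le l<l_0}c(\cdot+l)^M$. We now have
\[
y^r=a/b,\qquad a,b\in\FS,\qquad b\text{ real},\quad \inf b>0.
\]

\emph{Step 2: removing the almost periodic part.} By Lemma~\ref{return:lemma}, the pair $(a_{\rm d},b_{\rm d})$ is a pointwise limit of translates of $(a,b)$. Thus $\inf b_{\rm d}>0$, and $y'=a_{\rm d}/b_{\rm d}$ is an almost periodic element of $Y_P$. Put $z=y^r/y'\in Y_P$ and $w=bb_{\rm d}$. The sequence
\[
(z-1)w=a\overline{a_{\rm d}}-bb_{\rm d}
\]
lies in $\FS$ and has discrete part $|a_{\rm d}|^2-b_{\rm d}^2=0$. So it equals $\hat\nu$ for a continuous measure $\nu$. The values of $w$ lie in a compact interval $W\subseteq(0,\infty)$.

\emph{Step 3: $z_k\to1$.} Translation by $k$ sends $(\nu,z,w)$ to $(\zeta^k\nu,z(\cdot+k),w(\cdot+k))$. Let $\mathcal N$ be the set of limits of these triples along sequences with $|k_i|\to\infty$, in the weak-$*$ and pointwise topologies. It is compact and translation invariant. If $(\nu',z',w')\in\mathcal N$, then $\hat\nu'=(z'-1)w'$. Also $\nu'=\chi\nu$, where $\chi$ is a weak-$*$ limit in $L^\infty(|\nu|)$ of functions $\zeta^{k_i}$ with $|k_i|\to\infty$. In particular $\nu'$ is continuous, so $z'$ is null. By Lemma~\ref{small:lemma}(1), every triple in $\mathcal N$ with $z'\ne1$ has a translate in the compact set
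\[
\mathcal N_0=\{(\nu',z',w')\in\mathcal N:|z'_0-1|\ge\delta\}.
\]

Suppose that $z_k\not\to1$. Then $\mathcal N_0$ is nonempty. Since the norm is weak-$*$ lower semicontinuous, we can choose $(\nu',z',w')\in\mathcal N_0$ with $\|\nu'\|$ minimal. Write $\nu'=\chi\nu\ne0$ as above.

We claim that $\hat\nu'$ does not vanish at infinity. If it did, approximation of densities by trigonometric polynomials would give the same for every measure absolutely continuous with respect to $|\nu'|$. But $\overline\chi|\nu|$ is such a measure, and $\int\zeta^{k_i}\overline\chi\,d|\nu|\to\int|\chi|^2d|\nu|>0$.

Hence $z'_k\not\to1$. So translates of $(\nu',z',w')$ by suitable $l_i$, with $|l_i|\to\infty$, converge to an element of $\mathcal N_0$. Its measure is $\chi'\nu'$, where $\chi'$ is the weak-$*$ limit of $\zeta^{l_i}$ in $L^\infty(|\nu'|)$. Minimality forces $|\chi'|=1$ almost everywhere, and then $\zeta^{l_i}\to\chi'$ in the norm of $L^2(|\nu'|)$. Taking differences of the $l_i$, we find integers $l\ne0$ for which $\sup_k|\hat\nu'(k+l)-\hat\nu'(k)|$ is as small as we like.

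For $v\in\T$ and $s\in W$ the number $(v-1)s$ determines $v$. By compactness $v$ is a uniformly continuous function of it. We can therefore choose $l\ne0$ with $\sup_k|z'_{k+l}/z'_k-1|\le\delta$. This quotient is a null element of $Y_P$, so it equals $1$ by Lemma~\ref{small:lemma}(1). Thus $z'$ is periodic and null. Hence $z'=1$, a contradiction.
\end{proof}

\begin{proposition}\label{support:prop}
Assume that no eigenvalue of $S$, and no quotient of two eigenvalues, is a root of unity other than $1$. Let $\psi$ be an extreme point of the set of all couplings with a given alphabet $X$. Then there are an $S$-invariant subgroup $G\subseteq\Z^d$ and an admissible triple $(1,L,B)$ such that
\[
\psi=\psi\circ(\id\otimes E_G),\qquad L\subseteq G,\qquad h(S|_L)=h(S|_G).
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $p$ such that $\psi(f\otimes u_p)\ne0$ for some $f\in C(X^\Z)$, and let $G$ be the group it generates. Then $SG=G$ and $\psi=\psi\circ(\id\otimes E_G)$.

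We work in the GNS space $\mathcal H$ of $\psi$, with cyclic vector $\Omega$ and with the unitary $U$ that implements $T\otimes\alpha$ and fixes $\Omega$. Since $\psi$ is extreme, the algebra and $U$ together act irreducibly. Let $\Pi$ be the projection onto the closed span of the eigenvectors of $U$, and write $\tilde a=\Pi a\Pi$. By Lemma~\ref{return:lemma} there are $k_i$ with $U^{\pm k_i}\to\Pi$ weakly, and then $U^{\pm k_i}\Pi\to\Pi$ strongly.

For $a=f\otimes u_p$ and $b=f'\otimes u_q$ we have
\begin{equation}\label{comm:eq}
U^kaU^{-k}b=\omega(S^kp,q)\,bU^kaU^{-k}.
\end{equation}
Compress by $\Pi$ and pass to the limit along a subsequence of $(k_i)$ on which $\omega(S^{k_i}p,q)$ converges to some $v\in\T$. This gives $\tilde a\tilde b=v\tilde b\tilde a$, and likewise $\tilde a^*\tilde b=\overline v\,\tilde b\tilde a^*$. So $\tilde a^*\tilde a$ commutes with every $\tilde b$, and the same is true with $U^kaU^{-k}$ in place of $a$. Let $Q$ be a weak limit point of
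\[
\frac1n\sum_{k=1}^nU^k\tilde a^*\tilde aU^{-k}.
\]
It commutes with all the operators $\tilde bU^k$, which span a weakly dense subspace of the bounded operators on $\Pi\mathcal H$. So $Q$ is a scalar on $\Pi\mathcal H$, namely $\|\tilde a\Omega\|^2\ge|\psi(a)|^2$.

Now let $p,q\in\Sigma$, and choose $a,b$ as above with $\psi(a)\ne0$ and $\psi(b)\ne0$. Then $Q\tilde b\Omega\ne0$, so $\tilde aU^{-k}\tilde b\Omega\ne0$ for some $k$. Hence there is an eigenvector $\eta$ of $U$ for which the sequence $\langle U^kaU^{-k}b\Omega,\eta\rangle$, an element of $\FS$, has nonzero discrete part. By \eqref{comm:eq}, its product with $\overline{\omega(S^kp,q)}$ is $\langle bU^ka\Omega,\eta\rangle$, which also lies in $\FS$. So Proposition~\ref{rigid:prop} applies. Finitely many elements of $\Sigma$ generate $G$. We conclude that there is $r\ge1$ such that for all $p,q\in G$
\begin{equation}\label{ap:eq}
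\omega(S^kp,q)^r=y_k(p,q)+o(1)\qquad(|k|\to\infty),
\end{equation}
with $y(p,q)$ almost periodic and unimodular.

Let $G_1=(S-1)^dG$, and let $P_1$ be the characteristic polynomial of $S|_{G_1}$. Then $h(S|_{G_1})=h(S|_G)$, and no root of $P_1$ is a root of unity. For $p,q\in G_1$ the sequence $y=y(p,q)$ satisfies the relations of $Y_{P_1}$ asymptotically, hence exactly, being almost periodic. Choosing a good enough almost period $j\ge1$, Lemma~\ref{small:lemma}(1) gives $y_{k+j}/y_k=e(c_k)$ with $c$ a bounded solution for $P_1$. Since $t^j-1$ is prime to $P_1$, we can write $c_k=c'_{k+j}-c'_k$ with $c'$ another bounded solution. Then $y\,e(-c')$ is a $j$-periodic element of $Y_{P_1}$. It has finite order, because the ideal $(P_1,t^j-1)$ contains a nonzero integer.

Apply this to pairs of generators of $G_1$. Together with \eqref{ap:eq} it yields a subgroup $L=r'G_1$, with $r'\ge1$, such that for all $p,q\in L$
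\[
\omega(S^kp,q)=e(b_k(p,q))+o(1)\qquad(|k|\to\infty)
\]
for some bounded solution $b(p,q)$ for $P_1$. This solution is unique. Indeed, the difference of two is integer valued by almost periodicity. Being a bounded solution it is then periodic, and so it is zero. By uniqueness $b$ is additive in $p$ and in $q$, and
\[
b_k(Sp,q)=b_{k+1}(p,q),\quad b_k(Sp,Sq)=b_k(p,q),\quad b_k(q,p)=-b_{-k}(p,q).
\]
Therefore $(1,L,b_0)$ is admissible.
\end{proof}

\section{Rational approximation and entropy estimates}\label{est:sec}

We now turn to the two estimates that identify the entropy carried by an admissible triple. Both rest on the rational bicharacter constructed in Subsection~\ref{per:sub}.

\subsection{Periodization}\label{per:sub}

In this subsection $(1,\Z^d,B)$ is admissible. We use the notation $\omega_0$ and $Z$ of Definition~\ref{adm:def} and the notation of Lemma~\ref{deform:lemma}. Write $h=h(S)$, $h_Z=h(S|_Z)$ and $\ee=(h+h_Z)/2$. Lemma~\ref{small:lemma}(2), applied to basis vectors, gives $\rho\in(0,1)$ with
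\begin{equation}\label{decay:eq}
|\omega_0(S^kp,q)-1|\le C|p||q|\rho^{|k|}.
\end{equation}
Given $n$, put $N=n+\lceil\sqrt n\,\rceil$ and define bicharacters
\[
\beta(p,q)=\prod_{j\ge1}\omega_0(S^{jN}p,q),\qquad
\omega_N(p,q)=\prod_{j\in\Z}\omega_0(S^{jN}p,q).
\]
This is the usual way of making periodic points from homoclinic ones; compare \cite{LS}. We have
\begin{equation}\label{beta:eq}
\omega_N(p,q)=\omega_0(p,q)\beta(p,q)\overline{\beta(q,p)},
\end{equation}
so $\omega_N$ is alternating. Let $R=\{p:\omega_N(p,\cdot)=1\}$ be its radical.

\begin{lemma}\label{period:lemma}
Fix $\kappa\ge1$. For all large $n$:
\begin{enumerate}
\item $\sum_{j\ne0}|\omega_0(S^{jN}p,q)-1|\le1/n$, and so $|\beta(p,q)-1|\le1/n$, for all $p,q\in K_n(n^\kappa)$;
\item $[\Z^d:R]\le2^de^{N(h-h_Z)}$;
\item $R\cap K_n(n^\kappa)\subseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand $p$ and $q$ as in Lemma~\ref{box:lemma}(2) and use \eqref{decay:eq}. The sum is at most $n^{O(1)}\rho^{\sqrt n}$.

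(2) The group $R$ contains $(S^N-1)\Z^d+Z$. If $S^Np-p\in Z$, then $\omega_0(p,q)=\omega_0(S^{jN}p,q)\to1$, so $p\in Z$. Thus $S^N-1$ is injective on $\Z^d/Z$. The order of its cokernel is the absolute value of its determinant on $(\Z^d/Z)\otimes\Q$, which is at most $2^de^{N(h-h_Z)}$.

(3) Let $p\in R\cap K_n(n^\kappa)$, let $q$ be a basis vector, and put $y_k=\omega_0(S^kq,p)$. Consider the open interval of length $N$ with centre $n/2$. By Lemma~\ref{box:lemma}(2) and \eqref{decay:eq}, the sum of $|y_k-1|$ over the $k$ outside this interval is at most $n^{O(1)}\rho^{\sqrt n/2}$. The interval meets each residue class modulo $N$ at most once, and $\prod_jy_{k+jN}=1$ for all $k$ since $p\in R$. So the same bound holds for $|y_k-1|$ inside the interval. For large $n$, Lemma~\ref{small:lemma}(1) gives $y=1$. Hence $p\in Z$.
\end{proof}

The first key estimate is an uncertainty inequality. We obtain it by deforming $A^0$ into a rational torus without losing much on the box.

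\begin{lemma}\label{uncert:lemma}
Fix $\kappa\ge1$. For every state $\chi$ on $A^0$,
\[
\sum_{p\in K_n(n^\kappa)}|\chi(u_p^0)|^2\le\exp\bigl(n\ee+O(\sqrt n)\bigr).
\]
\end{lemma}

\begin{proof}
Let $n$ be large. Define unitaries $w_p$ on $\ell^2(\Z^d)$ by $w_p\delta_q=\beta(p,q)\delta_{p+q}$, so that $w_pw_q=\beta(p,q)w_{p+q}$. Take $I$ from Lemma~\ref{box:lemma}(3) with $\Lambda=\Z^d$ and $t=n^\kappa$, and put $\xi=|I|^{-1/2}1_I$. By Lemma~\ref{period:lemma}(1), applied with a larger exponent, $|\langle w_p\xi,\xi\rangle|\ge\frac12$ for $p\in K_n(n^\kappa)$.

The unitaries $u'_p=u_p^0\otimes w_p$ form a projective representation of $\Z^d$, and $u'_pu'_q=\omega_N(p,q)u'_qu'_p$ by \eqref{beta:eq}. Tensoring $\chi$ with the vector state of $\xi$, we see that the sum in the lemma is at most
\[
4\sup_{\chi'}\sum_{p\in K_n(n^\kappa)}|\chi'(u'_p)|^2,
\]
where $\chi'$ runs over the states of the $C^*$-algebra generated by the $u'_p$. By convexity it suffices to consider pure states.

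In an irreducible representation the $u'_p$ with $p\in R$ are scalars. So the representation has finite dimension $l$, and the $u'_p$, with $p$ in a transversal for $R$, span all $l\times l$ matrices. For $p\notin R$ the operator $u'_p$ is conjugate to a nontrivial multiple of itself and has trace zero. These spanning matrices are therefore orthogonal, and $l^2=[\Z^d:R]$. For a vector state $\chi'$ the number $|\chi'(u'_p)|^2$ depends only on the coset $p+R$. Its sum over the cosets is $l$, by Parseval's identity.

By Lemma~\ref{period:lemma}(3), each coset of $R$ meets $K_n(n^\kappa)$ in at most $|Z\cap K_n(2n^\kappa)|\le n^{O(1)}e^{nh_Z}$ points. By Lemma~\ref{period:lemma}(2), $l\le2^{d/2}e^{N(h-h_Z)/2}$. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{The upper estimate}

\begin{proposition}\label{upper:prop}
Let $(1,L,B)$ be admissible, with $h(S|_L)=h(S)$. Then $\hh(\psi,\gamma)\le\ee(1,L,B)$ for every coupling $\psi$ and every channel $\gamma$.
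\end{proposition}

\begin{proof}
Write $\ee=\ee(1,L,B)$. Let $F=K_n(s)$ be given by Lemma~\ref{box:lemma}(3) with $\Lambda=\Z^d$ and $t=n^{d+1}$. By \eqref{fejer:eq}, Lemma~\ref{box:lemma}(2) and the density of the span of the $u_p$,
\[
\max_{0\le k<n}\|\Xi_F\Theta_F\alpha^k\gamma-\alpha^k\gamma\|\to0.
\]
Entropy is uniformly continuous on the states of a fixed finite-dimensional algebra. So, uniformly for $0\le k<n$,
\[
H(x_k|\Xi_F)\le H(x_k|\Xi_F\Theta_F\alpha^k\gamma)=H(x_k|\alpha^k\gamma)+o(1)=H(x_0|\gamma)+o(1).
\]
Put $J=\{0,\dots,n-1\}$. Subadditivity gives
\[
nh_{\rm KS}(\mu)\le H(x_J)\le I(x_J;\Xi_F)+\sum_{k\in J}H(x_k|\Xi_F).
\]
Consequently
\begin{equation}\label{holevo:eq}
n\,\hh(\psi,\gamma)\le I(x_J;\Xi_F)+o(n)\le\log|F|-\min_\chi H(\chi\Xi_F)+o(n),
\end{equation}
where $\chi$ runs over the states of $A_\theta$.

We apply Lemmas~\ref{deform:lemma} and \ref{uncert:lemma} to $A_L$. The set $F$ meets at most $|K_n(s+1)|/|L\cap K_n(1)|=n^{O(1)}$ cosets of $L$. By Lemma~\ref{box:lemma}(2) and the invariance of $|\cdot|_B$, this seminorm is at most $n^{O(1)}$ on $L\cap K_n(2s)$. We can thus partition $F$ into $M=n^{O(1)}$ pieces such that the difference of two points in one piece lies in
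\[
\Delta=\{p\in L\cap K_n(2s):|p|_B\le1\}.
\]
For any state $\chi$, Lemma~\ref{uncert:lemma} applied to $\chi\circ\Gamma'$ gives
\[
\sum_{p\in\Delta}|\chi(u_p)|^2\le e^\pi\sum_{p\in\Delta}|\chi\Gamma'(u_p^0)|^2\le\exp\bigl(n\ee+O(\sqrt n)\bigr).
\]

The density matrix $\varrho$ of $\chi\Xi_F$ has entries of modulus $|\chi(u_{p-q})|/|F|$. Let $\varrho'$ be obtained by deleting the entries for which $p$ and $q$ lie in different pieces. It is an average of $M$ unitary conjugates of $\varrho$. Hence
\[
H(\varrho)+\log M\ge H(\varrho')\ge-\log\Tr(\varrho'^2)\ge\log|F|-n\ee-O(\sqrt n).
\]
Insert this in \eqref{holevo:eq}, divide by $n$, and let $n\to\infty$.
\end{proof}

\subsection{The lower estimate}

We construct a coupling by repeating one measurement on successive blocks of length $N$. Neshveyev \cite{Nes} combined translates of a fixed partition of unity in a similar way, with their spacing tending to infinity. Here the gap between blocks must be negligible compared with their length, and the measurement must gain as much information as Lemma~\ref{uncert:lemma} allows.

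\begin{proposition}\label{lower:prop}
If $(1,\Z^d,B)$ is admissible, then $h_\tau(\alpha)\ge\ee(1,\Z^d,B)$.
\end{proposition}

\begin{proof}
We keep the notation of Subsection~\ref{per:sub} and take $n$ large.

\emph{Step 1: an almost commutative family.} Let $\Lambda\supseteq R$ be a maximal subgroup on which $\omega_N$ is trivial. Then $[\Z^d:\Lambda]=[\Z^d:R]^{1/2}$. By \eqref{beta:eq}, the product of $\beta$ with the cocycle of $A^0$ is symmetric on $\Lambda$, and so it is a coboundary there. Hence there are $z(p)\in\T$ such that $v_p=z(p)u_p^0$ satisfies
\[
v_pv_q=\overline{\beta(p,q)}\,v_{p+q}\qquad(p,q\in\Lambda).
\]
Let $I=\Lambda\cap K_n(s)$ be given by Lemma~\ref{box:lemma}(3) with $t=2$, and put
\[
c=|I|^{-1/2}\sum_{q\in I}v_q,\qquad F=\{p\in\Lambda\cap K_n(2):|p|_B\le1/n\}.
\]
Partition $K_n(1)$ by cosets of $\Lambda$ and by $n^{O(1)}$ sets of $|\cdot|_B$-diameter at most $1/n$. Taking differences in the largest piece, we get
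\begin{equation}\label{size:eq}
\log|F|\ge nh-\tfrac12N(h-h_Z)-O(\log n)=n\ee-O(\sqrt n).
\end{equation}
For $p\in F$, Lemma~\ref{period:lemma}(1) gives
\begin{equation}\label{peak:eq}
\tau(c^*v_pc)=\frac1{|I|}\sum_{q\in I\cap(I-p)}\overline{\beta(p,q)}=1+O(1/n).
\end{equation}

\emph{Step 2: the coupling.} Choose a finite subgroup $X\subseteq\T^d$ that separates the points of $I$, and put $c_j(x)=\alpha_0^{jN}\sigma_x(c)$ for $x\in X$ and $j\in\Z$. By orthogonality of characters,
\[
\Phi_j(y):=\frac1{|X|}\sum_{x\in X}c_j(x)\,y\,c_j(x)^*=\frac1{|I|}\sum_{q\in I}u^0_{S^{jN}q}\,y\,(u^0_{S^{jN}q})^*.
\]
So $\Phi_j$ is u.c.p., preserves $\tau$, and multiplies $u_p^0$ by
\[
m_j(p)=|I|^{-1}\sum_{q\in I}\omega_0(S^{jN}q,p).
\]
By \eqref{decay:eq} the product $\Phi_{<a}=\prod_{j<a}\Phi_j$ converges pointwise in norm for each $a\in\Z$. Given $x=(x_a,\dots,x_b)$, write $c_x=c_a(x_a)\cdots c_b(x_b)$ and define
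\[
\psi(1_{[x]}\otimes y)=|X|^{-(b-a+1)}\,\tau\bigl(\Gamma(y)\,\Phi_{<a}(c_xc_x^*)\bigr),\qquad y\in A_\theta.
\]
These functionals are positive. They are consistent under summation over $x_b$ because $\Phi_b(1)=1$, and under summation over $x_a$ because $\Phi_{<a}\Phi_a=\Phi_{<a+1}$. They define a coupling $\psi$ for $\alpha^N$ with marginal $\tau$. The coordinate $x_0$ is uniformly distributed, since $\tau(cc^*)=1$.

\emph{Step 3: the entropy of the outcomes.} For $\ell\ge1$ let
\[
W=\Bigl\{(q_j)\in(I-I)^\ell:\sum_{0\le j<\ell}S^{jN}q_j=0\Bigr\}.
\]
For $x=(x_0,\dots,x_{\ell-1})$, the element $c_x$ is $|I|^{-\ell/2}$ times a sum of $|I|^\ell$ unimodular multiples of generators, and each generator occurs at most $|W|$ times. Hence $\mu(x)=|X|^{-\ell}\tau(c_xc_x^*)\le|X|^{-\ell}|W|$.

By Lemma~\ref{box:lemma}(2), each point of $K_{N\ell}(1)$ can be written as $\sum_{0\le j<\ell}S^{jN}q_j$ with all $q_j\in K_N(N^{O(1)})$, where the exponent does not depend on $\ell$. Fix one such tuple for each point. Adding the elements of $W$ to these tuples gives $|W||K_{N\ell}(1)|$ distinct elements of $K_N(N^{O(1)})^\ell$. By Lemma~\ref{box:lemma}(1), $|W|\le CN^{O(\ell)}$. Letting $\ell\to\infty$,
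\begin{equation}\label{KS:eq}
h_{\rm KS}(\mu)\ge\log|X|-O(\log n).
\end{equation}

\emph{Step 4: the information in one block.} For $x\in X$ let $\varphi_x$ be the state of $A_\theta$ conditioned on $x_0=x$. Since $\Gamma$ and the $\Phi_j$ commute with the torus actions, for $p\in F$ we have
\[
\varphi_x\bigl(\sigma_x(z(p)u_p)\bigr)=g(p)\Bigl(\prod_{j<0}m_j(-p)\Bigr)\tau(c^*v_pc)=1+O(1/n).
\]
Here we used $|p|_B\le1/n$, Lemma~\ref{period:lemma}(1) and \eqref{peak:eq}. Put $y=|F|^{-1}\sum_{p\in F}z(p)u_p$. By the Cauchy--Schwarz inequality, $\varphi_x(\sigma_x(yy^*))\ge1-O(1/n)$.

Now $\sigma_x(yy^*)=\Xi_F(e_x)$, where $e_x\in M_F$ is the projection onto the vector $(z(p)\langle p,x\rangle)_{p\in F}$. The state $\tau\Xi_F$ takes the value $1/|F|$ on $e_x$. Restricting relative entropy to the algebra generated by $e_x$, and using $\log|F|=O(n)$, we obtain
\[
D(\varphi_x\Xi_F\,\|\,\tau\Xi_F)\ge(1-O(1/n))\log|F|-\log2\ge\log|F|-O(1).
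\]
So $H(x_0|\Xi_F)\le\log|X|-\log|F|+O(1)$. Combining this with \eqref{size:eq}, \eqref{KS:eq} and Theorem~\ref{ST:thm} gives
\[
Nh_\tau(\alpha)=h_\tau(\alpha^N)\ge\hh(\psi,\Xi_F)\ge n\ee-O(\sqrt n).
\]
Since $N/n\to1$, the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{main:thm} and \ref{cat:thm}}\label{proof:sec}

It remains to put the preceding results together and to list the admissible triples of a cat map.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $\ee^*$ be the maximum in the statement. If $(m,L,B)$ is admissible, then Proposition~\ref{lower:prop}, applied to $\alpha^m|_{A_L}$, gives
\[
mh_\tau(\alpha)\ge h_\tau(\alpha^m|_{A_L})\ge m\,\ee(m,L,B).
\]
Thus $h_\tau(\alpha)\ge\ee^*$.

For the converse, let $m$ be the number of roots of unity in the field generated by the eigenvalues of $S$. Then $S^m$ satisfies the hypothesis of Proposition~\ref{support:prop}. Fix an alphabet $X$ and a channel $\gamma$. The couplings for $\alpha^m$, with arbitrary marginals, form a compact convex set. On it $\hh(\cdot,\gamma)$ is convex and upper semicontinuous, because $h_{\rm KS}$ is affine and upper semicontinuous on a full shift. By Bauer's maximum principle the maximum is attained at an extreme point $\psi$.

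Let $G$, $L$ and $B$ be given by Proposition~\ref{support:prop} for $\alpha^m$ and $\psi$. Since $\psi=\psi\circ(\id\otimes E_G)$, the number $\hh(\psi,\gamma)$ is unchanged if we restrict $\psi$ to $C(X^\Z)\otimes A_G$ and replace $\gamma$ by $E_G\gamma$. Proposition~\ref{upper:prop}, applied to $\alpha^m|_{A_G}$, now gives
\[
\hh(\psi,\gamma)\le m\,\ee(m,L,B)\le m\ee^*.
\]
By Theorem~\ref{ST:thm}, $mh_\varphi(\alpha)=h_\varphi(\alpha^m)\le m\ee^*$ for every invariant state $\varphi$.

Finally, if $\alpha$ is asymptotically abelian then $(1,\Z^d,0)$ is admissible, and the last assertion follows directly from Propositions~\ref{upper:prop} and \ref{lower:prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cat:thm}]
Let $K=\Q(\lambda)$, with conjugation $a\mapsto\bar a$ and trace $\Tr_K$. Identify $\Q^2$ with $K$ in such a way that $S$ is multiplication by $\lambda$. Then $\det(p,q)=\Tr_K(cp\bar q)$ for some nonzero $c\in K$ with $\bar c=-c$. Since $|\bar\lambda|<1$, with $a=cp\bar q$ we have
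\begin{equation}\label{cat:eq}
\omega(S^kp,q)=e(\vartheta\Tr_K(a\lambda^k))=e(\vartheta a\lambda^k)+o(1)\qquad(k\to+\infty).
\end{equation}
As $S$ is hyperbolic, every admissible triple has $B=0$. As $\Q(\lambda^m)=K$ for all $m\ge1$, a nonzero subgroup invariant under a power of $S$ has rank $2$.

If $\vartheta\in\Q$, then $\omega$ is trivial on some $L=r\Z^2$. The triple $(1,L,0)$ has $Z=L$ and gives the largest possible value, $\log|\lambda|$.

Let $\vartheta\in K\setminus\Q$. For a suitable $r\ge1$ the number $\vartheta a$ is an algebraic integer whenever $p,q\in r\Z^2$. Then $\vartheta a\lambda^k$ differs from the integer $\Tr_K(\vartheta a\lambda^k)$ by $o(1)$, so \eqref{cat:eq} tends to $1$. By skew-symmetry the same holds as $k\to-\infty$. Thus $(1,r\Z^2,0)$ is admissible. Since $\vartheta$ is irrational, every admissible triple with $L\ne0$ has $Z=0$ and $\ee=\frac12\log|\lambda|$.

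Lastly, suppose that \eqref{cat:eq} tends to $1$ along the multiples of some $m$, with $a\ne0$. We use Pisot's classical argument. Write $\vartheta a\lambda^{mk}=n_k+o(1)$ with integers $n_k$. For large $k$ they satisfy $n_{k+1}=\Tr_K(\lambda^m)n_k-n_{k-1}$, and so $n_k=\Tr_K(a'\lambda^{mk})$ for some $a'\in K$. Hence $\vartheta a=a'$ and $\vartheta\in K$. It follows that for $\vartheta\notin K$ every admissible triple has $L=0$.
\end{proof}

The same computation gives the entropy of all tensor powers.

\begin{corollary}\label{tensor:coro}
Let $\alpha$ be a quantized cat map with $\vartheta\notin K=\Q(\lambda)$. Then
\[
h_{\tau^{\otimes j}}(\alpha^{\otimes j})=w_j\log|\lambda|,
\]
where $w_j$ is the largest dimension of a $K$-subspace of $K^j$ on which the Hermitian form $\sum_ip_i\bar q_i$ vanishes identically.
\end{corollary}

\begin{proof}
Formula \eqref{cat:eq} holds for $\alpha^{\otimes j}$ with $a=c\sum_ip_i\bar q_i$. By the last paragraph of the preceding proof, if $(m,L,0)$ is admissible then the Hermitian form vanishes on the $K$-subspace $\Q L$. Conversely, every subspace $V$ on which it vanishes gives the admissible triple $(1,V\cap\Z^{2j},0)$. In both cases $Z=L$ and $\ee=\dim_K(\Q L)\log|\lambda|$.
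\end{proof}

For example, take $S=\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$, so that $K=\Q(\sqrt3)$. Since $-1$ is not a norm from $K$, while $(1,1,1+\sqrt3)$ is isotropic, we have $w_1=w_2=0$ and $w_3=1$. For every $\vartheta\notin K$, both $\alpha$ and $\alpha\otimes\alpha$ therefore have entropy zero, whereas $\alpha\otimes\alpha\otimes\alpha$ has entropy $\log(2+\sqrt3)$.

\begin{remark}
The form $B$ matters when $S$ is not hyperbolic. Let $S$ be the companion matrix of a Salem number of degree $4$, and let $\theta$ be an $S$-invariant real skew-symmetric form that annihilates the expanding and contracting eigenvectors. Then $(1,\Z^4,\theta)$ is admissible with $Z=\Z^4$, so $h_\tau(\alpha)=h(S)$. The full classical entropy survives, although $A_\theta$ is simple for all but countably many such $\theta$.
\end{remark}

\end{document}
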